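\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ok}{\overline{k}}

\title[Age-Dependent Dispersal to Avoid Crowding]
{Global Solutions for Population Models with Age-Dependent Dispersal to Avoid Crowding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Global weak solutions are constructed for the one-dimensional Gurtin--MacCamy model of a population that disperses to avoid crowding, with a mobility depending monotonically on age. The data may be large and contain vacuum. The same method yields global solutions for any finite number of species with arbitrary positive mobilities. The main step is the strong convergence of the pressure gradient, which is obtained from a maximum principle for the Cauchy transform of the population with respect to mobility.
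\end{abstract}

\keywords{Age structure, nonlinear diffusion, cross-diffusion, population models, global existence.\\
{\it Mathematics Subject Classifications (2020)}: 35K65, 35M33, 35D30, 92D25.}

\maketitle

\section{Introduction}

\noindent We study the global solvability of the age-structured population model
\begin{align}
&\partial_t u+\partial_a u+\mu(a,x,P)\,u=\partial_x\big(k(a)\,u\,\partial_x p(P)\big)\ ,\qquad t,a>0\ ,\quad x\in\Om\ ,\label{1}\\
&u(t,0,x)=\int_0^\infty\beta(a,x,P)\,u(t,a,x)\,\rd a\ ,\qquad P(t,x):=\int_0^\infty u(t,a,x)\,\rd a\ ,\label{2}
\end{align}
in the habitat $\Om:=(0,1)$, with no flux through $\partial\Om$ and with $u(0,\cdot,\cdot)=u_0$. The unknown $u$ is the density of individuals of age $a$ at position $x$, and $\mu$ and $\beta$ are the death and birth rates. Individuals move down the gradient of a pressure $p(P)$ generated by the total population, with a mobility $k(a)>0$. This form of nonlinear diffusion goes back to Gurtin and MacCamy \cite{GM}. The choices $p(P)=P$ and $p(P)=\log P$ correspond to directed and to random dispersal.

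Walker \cite{W1} constructed positive equilibria for age-structured equations with nonlinear diffusion, as a step towards their large time behavior, and studied well-posedness in \cite{W2}. That theory needs a dispersal operator which is elliptic once the density in its coefficients is frozen. Equation \eqref{1} is not of this type: for frozen $P$ it is a transport equation, and only $P$ is smoothed. If $k$ is not constant, even the existence of global solutions has, to our knowledge, remained open. The natural estimates give weak convergence of both $u$ and $\partial_xp(P)$ along approximations, which does not identify their product.

For mobilities independent of age, all individuals share one velocity, and existence results are found in \cite{MacCamy,BI,Hernandez}; see also \cite{Wildes} and the references therein. The difficulty caused by different mobilities is already present in the system
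\begin{equation}\label{3}
\partial_tu_j=\partial_x\big(k_j\,u_j\,\partial_xp(P)\big)+\sum_{i=1}^Nc_{ji}(x,P)\,u_i\ ,\qquad P=\sum_{j=1}^Nu_j\ ,
\end{equation}
for $N$ species or life stages, which originates in \cite{BT,GP}. For two species, segregated solutions were obtained in \cite{BGHP}. For general $N$, local classical solutions \cite{DHJ} and global measure-valued solutions \cite{HJ} are known. Recently, two species with general data were treated in one dimension by M\'esz\'aros and Parker \cite{MP} and Skrzeczkowski \cite{Skr} when the drifts differ, and by Elbar \cite{Elbar} when the mobilities differ. The last paper is the one closest to ours. We know of no global weak solutions for general data with three or more different mobilities.

We prove that \eqref{1}, \eqref{2} has a global weak solution for every monotone, sufficiently regular mobility (Theorem~\ref{T2}), and that \eqref{3} has one for every $N$ and all $k_j>0$ (Theorem~\ref{T3}). No smallness, positivity, segregation or bounded variation is required of the data.

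The proof does not rely on a family of entropies. Instead, for each real $\lambda$ we consider the spatial primitive of $\sum_ju_j/(k_j-\lambda)$. It satisfies a scalar equation whose drift is the velocity of a fictitious individual with mobility $\lambda$. That velocity is only bounded in $L_2$, but a barrier shows that it propagates information at finite speed. The maximum principle then shows that the quotient of the Cauchy transforms of the mean flux and the mean density is bounded on the real axis. This forces the quotient to be constant, which says that the mean fluxes of all classes come from a single pressure gradient.

Several ingredients have a history. The sums $\sum_ju_j/(k_j-\lambda)$ are classical in chromatography, see \cite{JPP}. Applying the maximum principle to a primitive is the Hamilton--Jacobi approach to scalar conservation laws, cf.\ \cite{DOW}. The barrier is modelled on Tanaka's formula for local times. Energy identities were used for equal mobilities in \cite{Jacobs} to obtain strong convergence. Our approximation by cohorts follows \cite{deRoos}; see \cite{LW} for another discretization of age.

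Section~\ref{S2} contains a compactness theorem for viscous systems with many mobilities. In Section~\ref{S3} it is applied to \eqref{1}, \eqref{2} and to \eqref{3}.

\section{Abstract Formulation}\label{S2}

Fix $T>0$ and $0<\uk\le\ok$, and put $\Om_T:=(0,T)\times\Om$. We write $Q_\ell$ for the set $\{|t-t_0|<\ell^2,\ |x-x_0|<\ell\}$ around a given point $(t_0,x_0)$. Throughout the paper we assume
\begin{equation}\label{p}
p\in C^\infty((0,\infty))\ ,\qquad p'>0\ ,\qquad \sup_{0<s<1}s\,p'(s)<\infty\ ,
\end{equation}
and we set $\phi(P):=\int_0^Ps\,p'(s)\,\rd s$.

We consider a sequence of systems indexed by $n$. The $n$-th system has viscosity $\ve=\ve_n\to0$, at most $1/\ve$ components, and smooth mobilities $k_j:[0,T]\to[\uk,\ok]$. Its solution is positive, continuous, smooth for $t>0$, and satisfies
\begin{equation}\label{sys}
\begin{gathered}
\partial_tu_j+\partial_xJ_j=f_j\ ,\qquad \partial_xu_j|_{\partial\Om}=0\ ,\\
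J_j:=k_ju_jV-\ve\partial_xu_j\ ,\qquad V:=-\partial_xp(P_n)\ ,\qquad P_n:=\sum_ju_j\ .
\end{gathered}
\end{equation}
The index $n$ is suppressed on $u_j,k_j,f_j,J_j$, and $V$. We assume that $P_n(0)$ converges in $L_1(\Om)$ and that
\begin{equation}\label{bd}
P_n+\sum_j|f_j|+\max_j|k_j'|\le C\ ,\qquad \ve\sum_j|\partial_xu_j|\to0\ \text{ in }L_1(\Om_T)\ .
\end{equation}
With
$$
K_n:=\sum_jk_ju_j\ ,\quad d_n:=K_n/P_n\in[\uk,\ok]\ ,\quad G_n:=\partial_x\phi(P_n)\ ,\quad g_n:=\sum_jf_j\ ,
$$
the total density solves
\begin{equation}\label{P}
\partial_tP_n=\partial_x(d_nG_n+\ve\partial_xP_n)+g_n=\partial_x(D_n\partial_xP_n)+g_n\ ,
\end{equation}
where $D_n:=K_np'(P_n)+\ve$ is uniformly bounded.

\subsection{Preliminaries}

We first reduce strong convergence to the identification of one weak limit.

\begin{lem}\label{L1}
Along a subsequence, $P_n\to P$ a.e., $d_n\rightharpoonup d$ weakly$^*$ in $L_\infty(\Om_T)$, and
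$$
G_n\rightharpoonup G:=\partial_x\phi(P)\ ,\qquad d_nG_n\rightharpoonup\Xi\qquad\text{in }L_2(\Om_T)\ .
$$
Moreover, $\int_0^xK_n\to\int_0^xdP$ in $L_2(\Om_T)$. If $\Xi=dG$ a.e.\ on $\{P>0\}$, then $G_n\to G$ in $L_2(\Om_{T'})$ for all $T'<T$.
\end{lem}

\begin{proof}
Testing \eqref{P} with $\phi(P_n)$ and $P_n$ bounds $G_n$ and $\sqrt\ve\,\partial_xP_n$ in $L_2(\Om_T)$. Hence $(P_n)$ is relatively compact in $L_2((0,T),H^1(\Om)')$, and along a subsequence
$$
\iint(P_n-P_{n'})\big(\phi(P_n)-\phi(P_{n'})\big)\to0\ ,\qquad n,n'\to\infty\ .
$$
As $\phi$ is strictly increasing, $P_n$ converges in measure. By \eqref{sys} and \eqref{bd}, the functions $\int_0^xK_n$ are bounded in $W_1^1(\Om_T)\cap L_\infty(\Om_T)$. This gives the first assertions.

Let $\Phi'=\phi$ and let $g$ be a weak limit of $g_n$. The limit equation $\partial_tP=\partial_x\Xi+g$ may be tested with $\phi(P)$, see \cite[Lem.~1.5]{AL}. Thus, for a.e.\ $t$,
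$$
\int_0^t\!\!\int_\Om\Xi G=\int_\Om\big(\Phi(P(0))-\Phi(P(t))\big)+\int_0^t\!\!\int_\Om g\phi(P)\ge\limsup_{n\to\infty}\int_0^t\!\!\int_\Om d_nG_n^2\ ,
$$
where the inequality comes from testing \eqref{P} with $\phi(P_n)$. Consequently
$$
\limsup_{n\to\infty}\int_0^t\!\!\int_\Om d_n(G_n-G)^2\le\int_0^t\!\!\int_\Om G\,(dG-\Xi)\ .
$$
Since $G=0$ a.e.\ on $\{P=0\}$, the last assertion follows.
\end{proof}

The next lemma removes the degeneracy of \eqref{P} near almost every point outside the vacuum.

\begin{lem}\label{L2}
Given $P_*,\eta>0$ there is $\delta>0$, independent of $n$, with the following property. If $\ell\le\delta$, $Q_{8\ell}\subset\Om_T$, and the mean of $|P_n-P_*|$ over $Q_{8\ell}$ is at most $\delta$, then $|P_n-P_*|\le\eta$ in $Q_{2\ell}$.
\end{lem}

\begin{proof}
We rescale parabolically to $\ell=1$, which multiplies the source by $\ell^2$, and use De Giorgi's iteration. Put $c_i:=P_*(\frac12+2^{-i-2})$, $Q^i:=Q_{4+2^{2-i}}$, and $\alpha_i:=|Q^i\cap\{P_n<c_i\}|$. Let $\zeta_i$ be a standard cut-off function supported in $Q^i$ and equal to $1$ on $Q^{i+1}$. Test \eqref{P} with $\zeta_i^2(c_i-P_n)_+$. Since $D_n$ is bounded above, and bounded below where $P_n\ge P_*/4$, the function $v_i:=\zeta_i(c_i-\max\{P_n,P_*/4\})_+$ satisfies
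$$
\sup_t\|v_i(t)\|_2^2+\iint|\partial_xv_i|^2\le C4^i\alpha_i\ .
$$
In one dimension, $\|v\|_6^6\le C\|v\|_2^4\|\partial_xv\|_2^2$, whence $\alpha_{i+1}\le C2^{12i}\alpha_i^3$. Therefore $\alpha_i\to0$ for small $\delta$, so that $P_n\ge P_*/2$ in $Q_4$. There \eqref{P} is uniformly parabolic, and the local maximum estimate \cite[Ch.~III, \S8]{LSU} gives
$$
\sup_{Q_2}|P_n-P_*|\le C\|P_n-P_*\|_{L_2(Q_4)}+C\ell^2\ .\qedhere
$$
\end{proof}

We have no pointwise bound for $V$. The following barrier takes its place. Its constants do not depend on any modulus of continuity of the diffusion coefficient.

\begin{lem}\label{L3}
Let $v,D,g$ be smooth on $\overline Q_2$, centered at the origin, with
$$
\partial_tv=\partial_x(D\partial_xv)+g\ ,\quad 0<D_0\le D\le D_1\ ,\quad |g|\le1\ ,\quad \|\partial_xv\|_{L_2(Q_2)}\le A\ ,
$$
and let $0\le\ve\le\min D$. Then there is a smooth function $H$ on $\overline Q_1$ such that
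$$
\partial_tH-\ve\partial_x^2H\ge(D-\ve)|\partial_xv|\ ,\qquad 0\le H\le C\ ,\qquad|\partial_xH|\le C\ ,
$$
where $C$ depends only on $D_0$, $D_1$, and $A$.
\end{lem}

\begin{proof}
For $s\in(-4,4)$ let $v^s$ solve $\partial_tv^s=\partial_x(D\partial_xv^s)$ for $t>s$, with Neumann conditions at $x=\pm2$ and $v^s(s)=g(s)$. Put $\rho^s:=|\partial_xv^s|$, extended by zero to $x\in\R$. We have $\partial_t(\partial_xv^s)=\partial_x^2(D\partial_xv^s)$, and $\partial_xv^s$ vanishes at $x=\pm2$. Kato's inequality therefore gives
\begin{equation}\label{kato}
\partial_t\rho^s\le\partial_x^2(D\rho^s)\quad\text{in }\mathcal D'\big((s,4)\times\R\big)\ .
\end{equation}
In particular, $\|\rho^s(t)\|_1$ is nonincreasing. Combining this with the energy estimate, we get
\begin{equation}\label{rho}
\int_s^4\|\rho^s(t)\|_2^2\,\rd t\le C\ ,\qquad\|\rho^s(t)\|_1\le C(t-s)^{-1/2}\ .
\end{equation}
The kernel $\Gamma(\tau,x):=\sqrt\tau\,e^{-|x|/\sqrt\tau}$ satisfies
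$$
\partial_x^2\Gamma=\Gamma/\tau-2\delta_0\ ,\qquad|\partial_x\Gamma|\le1\ ,\qquad\|\partial_\tau\Gamma\|_2+\|\Gamma/\tau\|_2\le C\tau^{-1/4}\ .
$$
Define $h^s(t):=\Gamma(t-s,\cdot)*\rho^s(t)$. Then \eqref{kato} implies
$$
\partial_th^s-\ve\partial_x^2h^s\le-2(D-\ve)\rho^s+C(t-s)^{-1/4}\|\rho^s(t)\|_2\ .
$$
Moreover, $h^s(t)\to0$ uniformly as $t\downarrow s$, since $\|\rho^s(t)\|_1\le\|\partial_xg(s)\|_1<\infty$. By \eqref{rho}, the function $h(t):=\int_{-4}^th^s(t)\,\rd s$ satisfies $|h|+|\partial_xh|\le C$ and
$$
\partial_th-\ve\partial_x^2h\le-2(D-\ve)\int_{-4}^t\rho^s\,\rd s+b(t)\ ,\qquad\|b\|_{L_1(-4,4)}\le C\ .
$$

Next, $\tilde v(t):=v(t)-\int_{-4}^tv^s(t)\,\rd s$ solves the homogeneous equation in $Q_2$. Hence $\tilde\rho:=|\partial_x\tilde v|$ obeys the inequality in \eqref{kato} there, and $\|\tilde\rho\|_{L_2(Q_2)}\le C$. Choose a nonnegative $\zeta\in C_c^\infty(Q_2)$ equal to $1$ on $Q_{3/2}$. Then
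$$
\partial_t(\zeta\tilde\rho)\le\partial_x^2(D\zeta\tilde\rho)-2\partial_x(D\tilde\rho\,\partial_x\zeta)+(\partial_t\zeta+D\partial_x^2\zeta)\tilde\rho\ .
$$
Integration gives $\sup_t\|\zeta\tilde\rho(t)\|_1\le C$. Thus $\tilde h:=\Gamma(1,\cdot)*(\zeta\tilde\rho)$ satisfies $|\tilde h|+|\partial_x\tilde h|\le C$ and
$$
\partial_t\tilde h-\ve\partial_x^2\tilde h\le-2(D-\ve)\zeta\tilde\rho+\tilde b(t)\ ,\qquad\tilde b(t):=C\|\tilde\rho(t)\|_1\ .
$$
Since $|\partial_xv|\le\tilde\rho+\int_{-4}^t\rho^s\,\rd s$, the function $\frac12\big(\int_{-4}^t(b+\tilde b)-h-\tilde h\big)$ satisfies the asserted differential inequality in $\mathcal D'(Q_{3/2})$. The right-hand side of that inequality is continuous. We obtain $H$ by mollifying on a sufficiently small scale and adding $t$ and a constant.
\end{proof}

Our last tool is a rigidity property of Cauchy transforms. Its proof adapts classical arguments of Kolmogorov and Smirnov, see \cite{Duren}.

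\begin{lem}\label{L4}
Let $\nu_m\ge0$ and $\sigma_m$ be real, finitely supported measures on $[\uk,\ok]$ with uniformly bounded total variations and $\inf_m\nu_m(\R)>0$. Put
\begin{equation}\label{WF}
W_m(z):=\int\frac{k\,\rd\nu_m(k)}{k-z}\ ,\qquad F_m(z):=\int\frac{\rd\sigma_m(k)}{k-z}\ .
\end{equation}
Suppose that $(|F_m|-A|W_m|)_+\to0$ a.e.\ on $\R$ for some $A>0$. Then
\begin{equation}\label{Delta}
\Delta_m:=\sigma_m(\R)\,\nu_m(\R)-\int k\,\rd\nu_m\int k^{-1}\,\rd\sigma_m\longrightarrow0\ .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\nu_m\to\nu\neq0$ and $\sigma_m\to\sigma$ weakly$^*$, and we denote the corresponding transforms by $W$ and $F$. Fix $z$ in the upper half-plane $\C_+$, and let $\omega$ be its harmonic measure on $\R$.

If a rational function $\Theta$ maps $\C_+$ into itself, then $\mathrm{Re}\,(-i\Theta)^{1/2}$ is a positive harmonic majorant of $|\Theta/2|^{1/2}$. Hence $\int|\Theta|^{1/2}\rd\omega\le|2\Theta(z)|^{1/2}$. Applying this to $-1/W_m$ and to the transforms of the positive and negative parts of $\sigma_m$, we find
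$$
\int\big(|W_m|^{-1/2}+|F_m|^{1/2}\big)\,\rd\omega\le C\ .
$$
Therefore the rational functions $c_m:=F_m/W_m$ satisfy $\int|c_m|^{1/4}\rd\omega\le C$ and, by hypothesis, $\omega(\{|c_m|>A+1\})\to0$. They are real on $\R$ and have no poles in $\C_+$.

Let $q$ be a polynomial with $|q|\le1$ on $I:=[-A-1,A+1]$. The Poisson--Jensen inequality and uniform integrability give
$$
\log^+|q(c_m(z))|\le\int\log^+|q(c_m)|\,\rd\omega\longrightarrow0\ .
$$
As $I$ is polynomially convex, $F(z)/W(z)\in I$. So $F/W$ is holomorphic and real on $\C_+$, hence equal to a real constant $c$. This means that $\sigma=c\,k\,\nu$, and \eqref{Delta} follows.
\end{proof}

\subsection{Nonlinear Theory}

We call a bounded open interval $\Lambda$ with $0\notin\overline\Lambda$ \emph{admissible} if there are positive constants $\tau$, $C$, and $C_\delta$ ($\delta>0$) such that the following holds for all large $n$, all $t_0\in(0,T)$, and $I:=[t_0,t_0+\tau]\cap[0,T]$.
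\begin{itemize}
\item[(A1)] For each $\lambda\in\Lambda$ different from all $k_j(t_0)$ there are smooth functions $\tilde\lambda,\gamma,\kappa_j$ on $I$, with first derivatives bounded by $C$, such that
$$
\tilde\lambda(t_0)=\lambda\ ,\qquad\gamma(t_0)=1\ ,\qquad\kappa_j\,(k_j-\tilde\lambda)=\gamma\quad\text{for all }j\ .
$$
\item[(A2)] For each $\delta>0$ there is $S\subset\Lambda$ with $|\Lambda\setminus S|\le\delta$ such that, for all $t\in I$,
$$
\int_S\int_\Om\Big(\Big|\sum_j\frac{u_j(t,x)}{k_j(t_0)-\lambda}\Big|+\Big|\sum_j\frac{f_j(t,x)}{k_j(t_0)-\lambda}\Big|\Big)\,\rd x\,\rd\lambda\le C_\delta\ .
$$
\end{itemize}
If $\overline\Lambda$ stays a fixed distance away from all mobilities, both conditions hold with $\tilde\lambda\equiv\lambda$ and $\gamma\equiv1$, by \eqref{bd}.

\begin{thm}\label{T1}
Suppose \eqref{p}--\eqref{bd}, and suppose that admissible intervals cover $\R$ up to a null set. Then, along a subsequence, $P_n\to P$ a.e.\ and
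$$
\partial_x\phi(P_n)\to\partial_x\phi(P)\quad\text{strongly in }L_2(\Om_{T'})\ ,\qquad T'<T\ .
$$
\end{thm}

\begin{proof}
By Lemma~\ref{L1} it suffices to show that $\Xi=dG$ a.e.\ on $\{P>0\}$. Functions on $\Om_T$ are extended by zero. Fix a countable family of admissible intervals covering almost all of $\R$, and put
$$
w_n(t,x,\lambda):=\sum_j\frac{u_j(t,x)}{k_j(t)-\lambda}\ .
$$

\emph{Step 1: Choice of scales.} Let $\eta$ be a finite nonnegative measure on $\overline\Om$ with distribution function $Y$. For $M\in\N$, $r>0$, and $Mr<x_0<1-Mr$ set
$$
\dev_{r,M}(\eta,x_0):=\frac1r\sup_{|s|\le M}\big|Y(x_0+sr)-Y(x_0)-s\big(Y(x_0+r)-Y(x_0)\big)\big|\ ,
$$
and let $\omega_{r,M}(\eta)$ be the integral of $\min\{1,\dev_{r,M}(\eta,\cdot)\}$ over these $x_0$. Since $Y$ is differentiable a.e., $\omega_{r,M}(\eta)\to0$ as $r\to0$.

The functional $\omega_{r,M}$ is upper semicontinuous for weak$^*$ convergence. Indeed, if $\eta_i\to\eta$ and $y_i\to y\in\Om$, then all limit points of $Y_i(y_i)$ lie in $[Y(y-),Y(y+)]$. Hence $\limsup_i\dev_{r,M}(\eta_i,x_0)\le\dev_{r,M}(\eta,x_0)$ whenever $x_0$, $x_0+r$, and $x_0\pm Mr$ are not atoms of $\eta$, and Fatou's lemma applies.

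Let $w_n^\pm$ be the positive and negative parts of $w_n$, regarded as densities of measures in $x$. By (A2), the images of Lebesgue measure on $(0,T)\times\Lambda$ under $(t,\lambda)\mapsto w_n^\pm(t,\cdot,\lambda)$ are tight. Along a subsequence they converge weakly, for every $\Lambda$ in our family. The portmanteau theorem and dominated convergence yield
\begin{equation}\label{diff}
\lim_{r\to0}\limsup_{n\to\infty}\int_0^T\!\!\int_\Lambda\omega_{r,M}\big(w_n^\pm(t,\cdot,\lambda)\big)\,\rd\lambda\,\rd t=0\ .
\end{equation}

Now take $r=r_m\to0$, put $\ell:=\sqrt r$, and let $n=n_m$ grow so fast that $\ve\le r^4$ and
\begin{equation}\label{avg}
\frac1r\int_{x_0}^{x_0+r}(P_n,K_n)(t_0,x)\,\rd x\longrightarrow(P,dP)(t_0,x_0)\quad\text{in }L_2(\Om_T)\ .
\end{equation}
We can also arrange, after passing to a subsequence, that for a.e.\ $(t_0,x_0)\in\Om_T$, a.e.\ $\lambda\in\R$, and all $M\in\N$,
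\begin{gather}
\frac1{|Q_{8\ell}|}\iint_{Q_{8\ell}}|P_n-P(t_0,x_0)|\to0\ ,\label{c1}\\
\dev_{r,M}\big(w_n^\pm(t_0,\cdot,\lambda),x_0\big)\to0\ ,\label{c2}\\
\frac1r\int_{t_0}^{t_0+r}\!\!\int_{x_0-Mr}^{x_0+Mr}\Big|\sum_j\frac{f_j(t,x)}{k_j(t_0)-\lambda}\Big|\,\rd x\,\rd t\to0\ ,\label{c3}\\
\min_j|k_j(t_0)-\lambda|\ge\ve^2\quad\text{for all large }m\ .\label{c4}
\end{gather}
Here \eqref{c1} holds at parabolic Lebesgue points of $P$ if $\|P_n-P\|_1\le\ell^4$. The other three statements hold locally in measure, and hence a.e.\ along a subsequence. For \eqref{c2} this follows from \eqref{diff}. For \eqref{c3} it follows from (A2), since the integral of that expression over $(x_0,\lambda)\in\Om\times S$ is at most $2MrC_\delta$. Finally, for each $t_0$ the inequality in \eqref{c4} fails on a set of $\lambda$ of measure at most $2\ve$.

For $(t_0,x_0)\in\Om_T$ define
$$
\nu_m:=\sum_j\Big(\frac1r\int_{x_0}^{x_0+r}u_j(t_0,x)\,\rd x\Big)\delta_{k_j(t_0)}\ ,\qquad
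\sigma_m:=\sum_j\Big(\frac1r\int_{t_0}^{t_0+r}J_j(t,x_0)\,\rd t\Big)\delta_{k_j(t_0)}\ ,
$$
let $W_m,F_m,\Delta_m$ be given by \eqref{WF} and \eqref{Delta}, and put
$$
A_m:=\frac1r\int_{t_0}^{t_0+r}\sum_j|J_j(t,x_0)|\,\rd t+\frac1{|Q_{2\ell}|}\iint_{Q_{2\ell}}G_n^2\ .
$$
As functions of $(t_0,x_0)$, the $A_m$ are bounded in $L_1(\Om_T)$.

\emph{Step 2: Barriers.} Fix a point $(t_0,x_0)$ with $P_*:=P(t_0,x_0)>0$ at which \eqref{c1}--\eqref{c4} hold for a.e.\ $\lambda$. Consider any subsequence along which $A_m\le A$ for some $A$. Lemma~\ref{L2} gives
\begin{equation}\label{unif}
\sup_{Q_{2\ell}}|P_n-P_*|\to0\ .
\end{equation}
In particular, for large $m$ we have $K_n\ge\uk P_*/2$ and $|\partial_xP_n|\le C|G_n|$ in $Q_{2\ell}$, and $D_n$ is bounded below there.

Apply Lemma~\ref{L3} to $\ell^{-1}P_n(t_0+\ell^2t,x_0+\ell x)$, whose source is $\ell g_n$, and note that $(D_n-\ve)|\partial_xP_n|=K_n|V|$. After scaling back and multiplying by a constant we obtain a smooth $H$ on $\overline Q_\ell$ with
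$$
\partial_tH-\ve\partial_x^2H\ge2|V|\ ,\qquad0\le H\le A_1r\ ,\qquad|\partial_xH|\le A_1\ell\ .
$$
The constant $A_1$ is independent of $m$, and no $\lambda$ has entered its definition.

Now fix $\lambda$ in one of our intervals such that \eqref{c2}--\eqref{c4} hold. Take $\tilde\lambda,\gamma,\kappa_j$ from (A1), put $\bar\lambda:=|\lambda|+1$, and choose an integer $M\ge\bar\lambda A_1+3$. From now on, constants and $o(\cdot)$-terms may depend on $\lambda$. For large $m$, the rectangle
$$
R:=[t_0,t_0+r]\times[x_0-Mr,x_0+Mr]
$$
lies in $\overline Q_\ell$, and on $R$ the operator $\ml:=\partial_t+\tilde\lambda V\partial_x-\ve\partial_x^2$ satisfies $\ml H\ge|V|$. Put
$$
\Psi_\pm:=\pm(x-x_0)+\bar\lambda H+t-t_0-(M-1)r\ ,\qquad E:=e^{\Psi_+/\sqrt\ve}+e^{\Psi_-/\sqrt\ve}\ .
$$
Then $\ml\Psi_\pm\ge1$ and $|\partial_x\Psi_\pm|\le2$, so that
$$
\ml e^{\Psi_\pm/\sqrt\ve}=\ve^{-1/2}e^{\Psi_\pm/\sqrt\ve}\big(\ml\Psi_\pm-\sqrt\ve\,|\partial_x\Psi_\pm|^2\big)\ge0\ .
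$$
Moreover, $\Psi_\pm\ge r$ at $x=x_0\pm Mr$, while $\Psi_\pm\le-r$ at $(t_0+r,x_0)$. Since $r/\sqrt\ve\ge\ve^{-1/4}\ge1/r$, we conclude that
\begin{equation}\label{E}
\ml E\ge0\ ,\qquad E(t,x_0\pm Mr)\ge\exp(\ve^{-1/4})\ ,\qquad E(t_0+r,x_0)=o(r)\ .
\end{equation}

\emph{Step 3: The maximum principle.} The functions
$$
y_j(t,x):=\int_{x_0}^xu_j(t,x')\,\rd x'-\int_{t_0}^tJ_j(s,x_0)\,\rd s
$$
satisfy $\sum_j|y_j|\le Cr$ on $R$ and, by \eqref{sys},
$$
\ml y_j=(\tilde\lambda-k_j)\,u_jV+\int_{x_0}^xf_j\,\rd x'\ .
$$
Define
$$
\xi:=\int\frac{\rd\nu_m(k)}{k-\lambda}=\frac{W_m(\lambda)-\nu_m(\R)}{\lambda}\ ,\qquad Z:=\sum_j\kappa_jy_j-\xi\,(x-x_0)\ .
$$
Then (A1) gives
\begin{equation}\label{LZ}
\ml Z=-\big(\gamma P_n+\tilde\lambda\xi\big)V+\sum_j\kappa_j'\,y_j+\int_{x_0}^x\sum_j\kappa_jf_j\,\rd x'\ .
\end{equation}
By \eqref{unif}, $\gamma P_n-\nu_m(\R)\to0$ uniformly on $R$. Also $|\tilde\lambda-\lambda|\le Cr$, and therefore
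$$
\theta:=\sup_R|\gamma P_n+\tilde\lambda\xi|\le2|W_m(\lambda)|+o(1)\ .
$$
We have $\kappa_j(t)=(k_j(t_0)-\lambda)^{-1}+O(r)$ uniformly in $j$. Hence \eqref{bd} and \eqref{c3} turn \eqref{LZ} into
$$
|\ml Z|\le\theta|V|+e(t)\quad\text{on }R\ ,\qquad\text{where }\int_{t_0}^{t_0+r}e(t)\,\rd t=o(r)\ .
$$

On the bottom of $R$,
$$
Z(t_0,x)=\int_{x_0}^xw_n(t_0,x',\lambda)\,\rd x'-\frac{x-x_0}r\int_{x_0}^{x_0+r}w_n(t_0,x',\lambda)\,\rd x'\ ,
$$
which is $o(r)$ uniformly, by \eqref{c2}. On the lateral sides, \eqref{c4} and \eqref{E} give $|Z|\le C\ve^{-2}\le E$ for large $m$. The classical maximum principle for $\ml$ thus yields
$$
|Z|\le o(r)+\theta H+\int_{t_0}^te(s)\,\rd s+E\quad\text{on }R\ .
$$
Since $Z(t_0+r,x_0)=-rF_m(\lambda)+O(r^2)$, evaluation at this point shows that
$$
|F_m(\lambda)|\le2A_1|W_m(\lambda)|+o(1)\ .
$$
This holds for a.e.\ $\lambda\in\R$ with the same $A_1$. By Lemma~\ref{L4}, $\Delta_m(t_0,x_0)\to0$ along the chosen subsequence.

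\emph{Step 4: Conclusion.} We have shown that $\Delta_m\mathbf 1_{\{A_m\le A\}}\to0$ a.e.\ on $\{P>0\}$, for every $A$. As $|\{A_m>A\}|\le C/A$, it follows that $\Delta_m\to0$ in measure on $\{P>0\}$.

On the other hand, \eqref{bd} shows that $\sigma_m(\R)$ and $\int k^{-1}\rd\sigma_m$ are the averages over $(t_0,t_0+r)$ of $-d_nG_n$ and $-G_n$, respectively, up to errors tending to zero in $L_1(\Om_T)$. These averages converge weakly in $L_2(\Om_T)$ to $-\Xi$ and $-G$. The other two factors in $\Delta_m$ are bounded and converge strongly by \eqref{avg}. So $\Delta_m\rightharpoonup P\,(dG-\Xi)$ weakly in $L_1(\Om_T)$, and Vitali's theorem gives $\Xi=dG$ a.e.\ on $\{P>0\}$.
\end{proof}

\section{Applications to Population Dynamics}\label{S3}

We first provide the approximate solutions.

\begin{lem}\label{L5}
Consider \eqref{sys} for fixed $\ve>0$, with smooth mobilities $k_j(t)\in[\uk,\ok]$ and $f_j=\sum_ic_{ji}(t,x,P_n)u_i$. Suppose that the $c_{ji}$ are smooth, $c_{ji}\ge0$ for $i\ne j$, and $\sum_jc_{ji}\le c_0$. Then smooth positive initial data satisfying the boundary condition give a global positive solution, and $P_n(t)\le e^{c_0t}\|P_n(0)\|_\infty$.

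Moreover, for any constants $m_j>0$, the entropy
$$
\mathcal E:=\sum_j\frac1{k_j}\int_\Om\Big(u_j\log\frac{u_j}{m_j}-u_j+m_j\Big)\rd x\ge0
$$
satisfies
\begin{equation}\label{ent}
\mathcal E'+\frac\ve{\ok}\sum_j\int_\Om\frac{|\partial_xu_j|^2}{u_j}\le\frac{\max_j|k_j'|}{\uk}\,\mathcal E+\sum_j\frac1{k_j}\int_\Om f_j\log\frac{u_j}{m_j}\ .
\end{equation}
\end{lem}

\begin{proof}
The diffusion matrix is $\ve I$ plus a matrix of rank at most one, and its eigenvalues are $\ve$ and $\ve+K_np'(P_n)$. So the Neumann problem is normally elliptic on the open set where $\uk\sum_j(u_j)_+>\ok\sum_j(u_j)_-$. By Amann's theory \cite[Sects.~14, 15]{Amann} there is a unique maximal solution, smooth for $t>0$. It is global if, on bounded time intervals, it remains bounded in $H^1(\Om)$ and stays away from the boundary of this open set. (The dependence on $t$ is included by adding an unknown solving $\partial_tv=\ve\partial_x^2v+1$, $v(0)=0$.)

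The maximum principle for cooperative linear systems gives $u_j>0$. Applied to \eqref{P}, the maximum principle gives the upper bound and a positive lower bound for $P_n$ on bounded time intervals. There $P_n$ is also uniformly H\"older continuous \cite[Ch.~III, \S10 and Ch.~V, \S7]{LSU}.

Write $u=(u_j)$. Test the equations for $u_j$ with $-\partial_x^2u_j$, and \eqref{P} with $-L\partial_x^2P_n$ for large $L$. With constants depending on the fixed system, this gives
$$
\frac{\rd}{\rd t}\big(\|\partial_xu\|_2^2+L\|\partial_xP_n\|_2^2\big)+\frac\ve2\big(\|\partial_x^2u\|_2^2+\|\partial_x^2P_n\|_2^2\big)\le C\|\partial_xu\|_4^2\|\partial_xP_n\|_4^2+C\ .
$$
By the Gagliardo--Nirenberg inequalities, $\|\partial_xu\|_4^2\le C\|\partial_x^2u\|_2$, since $u$ is bounded, and $\|\partial_xP_n\|_4^2\le\delta\|\partial_x^2P_n\|_2+C_\delta$ for every $\delta>0$, since $P_n$ is H\"older continuous. The required $H^1$-bound follows.

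To obtain \eqref{ent}, test with $k_j^{-1}\log(u_j/m_j)$ and sum over $j$. The pressure terms add up to $-\int_\Om p'(P_n)|\partial_xP_n|^2\le0$.
\end{proof}

If \eqref{ent} yields a uniform bound for $\ve\sum_j\iint|\partial_xu_j|^2/u_j$, then the Cauchy--Schwarz inequality gives the second condition in \eqref{bd}.

We turn to \eqref{1}, \eqref{2} and assume that
\begin{equation}\label{k}
\begin{gathered}
k:[0,\infty)\to[\uk,\ok]\ \text{is monotone, Lipschitz continuous,}\\
\text{and of class }C^3\text{ outside a closed null set}\ .
\end{gathered}
\end{equation}
The rates $\mu,\beta\ge0$ are continuous on $[0,\infty)\times\overline\Om\times[0,\infty)$, with
\begin{equation}\label{rates}
\beta\ \text{bounded}\ ,\qquad\mu\ \text{bounded on sets where }P\text{ is bounded}\ .
\end{equation}
The initial datum $u_0\ge0$ is measurable and satisfies
\begin{equation}\label{data}
\int_0^\infty u_0\,\rd a\in L_\infty(\Om)\ ,\qquad\int_0^\infty\!\!\int_\Om u_0\,(a+\log^+u_0)\,\rd x\,\rd a<\infty\ .
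\end{equation}
As usual, $u\,\partial_xp(P)$ stands for $(u/P)\,\partial_x\phi(P)$, which is taken to be zero where $P=0$.

\begin{thm}\label{T2}
Suppose \eqref{p} and \eqref{k}--\eqref{data}. Then \eqref{1}, \eqref{2} has a global nonnegative weak solution. More precisely, there is $u\ge0$ such that, for all $T>0$,
\begin{gather*}
u\,(1+a+\log^+u)\in L_\infty\big((0,T),L_1((0,\infty)\times\Om)\big)\ ,\\
P=\int_0^\infty u\,\rd a\in L_\infty(\Om_T)\ ,\qquad\phi(P)\in L_2\big((0,T),H^1(\Om)\big)\ ,
\end{gather*}
and such that, for all $\varphi\in C_c^\infty([0,\infty)^2\times\overline\Om)$,
\begin{equation}\label{weak}
\begin{split}
&\iiint u\,\big(\partial_t\varphi+\partial_a\varphi-\mu(a,x,P)\varphi+\beta(a,x,P)\,\varphi(t,0,x)\big)+\iint u_0\,\varphi(0,\cdot,\cdot)\\
&\qquad=\iiint k(a)\,u\,\partial_xp(P)\,\partial_x\varphi\ .
\end{split}
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: Cohorts.} Extend $k,\mu,\beta$ to $a<0$ by their values at $a=0$. Let $k^n$ be the mollification of $k$ at scale $1/n$. Let $\mu^n,\beta^n\ge0$ be smooth, locally uniform approximations of $\mu,\beta$ which satisfy \eqref{rates} uniformly in $n$. For $n\ge3$ put $h:=1/n$ and $\ve:=n^{-3}$. For $|j|\le n^2$, the $j$-th cohort has age $a_j(t):=t-jh$ and mobility $k_j(t):=k^n(a_j(t))$.

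Choose a nonnegative $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, and set
$$
f_j:=\chi(a_j/h)\,B-\mu^n(a_j,x,P_n)\,u_j\ ,\qquad B:=\sum_i\beta^n(a_i,x,P_n)\,u_i\ .
$$
The initial values are $u_j(0):=n^{-4}$ for $j\ge0$ and
$$
u_j(0):=n^{-4}+e^{h\partial_x^2}\int_{(|j|-1)h}^{|j|h}u_0(a,\cdot)\,\rd a\ ,\qquad j<0\ ,
$$
where $e^{h\partial_x^2}$ is the Neumann heat semigroup. Then $P_n(0)\to\int_0^\infty u_0\,\rd a$ boundedly in $L_1(\Om)$. Lemma~\ref{L5} provides global solutions, and the first condition in \eqref{bd} holds for each $T$. Fix $T$, and let $n$ be large.

We use \eqref{ent} with $m_j:=he^{-|j|h}$. By \eqref{data} and Jensen's inequality, $\mathcal E(0)\le C$. The death terms contribute at most $C\sum_jm_j\le C$. If $\chi(a_j(t)/h)\ne0$ for some $t\in[0,T]$, then $j\ge0$, $m_j\ge he^{-T-1}$, and $\int_\Om u_j\le n^{-4}+2h\sup B\le Ch$. Since $\log s\le s$, the birth terms are bounded above as well.

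Gronwall's lemma now bounds $\mathcal E$ and the dissipation, so \eqref{bd} holds. Using also the inequality $s\log(h/s)\le\frac12|j|hs+he^{-|j|h/2}$, we obtain
\begin{equation}\label{LlogL}
\sup_{t\le T}\sum_j\int_\Om u_j\Big(|j|h+\log^+\frac{u_j}h\Big)\,\rd x\le C\ .
\end{equation}

\emph{Step 2: Admissible intervals.} Every nonzero point outside the closure of the range of $k$ lies in an admissible interval. By \eqref{k} and Sard's theorem, almost every remaining point has the form $k(\alpha_0)$, where $\alpha_0>0$, $k$ is of class $C^3$ near $\alpha_0$, and $k'(\alpha_0)\ne0$. Fix such an $\alpha_0$.

Choose $0<\tau<\alpha_0/4$ such that, for large $n$, the functions $k^n$ are bounded in $C^3$ and $|(k^n)'|\ge c>0$ on $[\alpha_0-3\tau,\alpha_0+3\tau]$. Let $\Lambda$ be an interval around $k(\alpha_0)$ contained in $k^n((\alpha_0-\tau,\alpha_0+\tau))$ for all large $n$. The remainder
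$$
\varrho(a,\alpha):=\frac{(k^n)'(\alpha)}{k^n(a)-k^n(\alpha)}-\frac1{a-\alpha}
$$
is bounded and Lipschitz continuous on $\R\times[\alpha_0-2\tau,\alpha_0+2\tau]$, uniformly in $n$. For $|a-\alpha|\le\tau$ this follows from Taylor's formula, which gives
$$
\varrho(a,\alpha)=-\frac{\int_0^1(1-s)\,(k^n)''(\alpha+s(a-\alpha))\,\rd s}{\int_0^1(k^n)'(\alpha+s(a-\alpha))\,\rd s}\ .
$$
For $|a-\alpha|\ge\tau$ it follows because monotonicity implies $|k^n(a)-k^n(\alpha)|\ge c\tau$.

Given $t_0$ and $\lambda=k^n(\alpha)\in\Lambda$, we let the fictitious individual age along with the cohorts:
$$
\tilde\alpha(t):=\alpha+t-t_0\ ,\qquad\tilde\lambda:=k^n(\tilde\alpha)\ ,\qquad\gamma:=\frac{(k^n)'(\tilde\alpha)}{(k^n)'(\alpha)}\ .
$$
As $a_j-\tilde\alpha$ is constant in time,
\begin{equation}\label{kappa}
\kappa_j(t):=\frac{\gamma(t)}{k_j(t)-\tilde\lambda(t)}=\frac1{(k^n)'(\alpha)}\Big(\frac1{a_j(t_0)-\alpha}+\varrho\big(a_j(t),\tilde\alpha(t)\big)\Big)\ .
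\end{equation}
The singular term does not depend on $t$, and this proves (A1).

For (A2) we use a discrete form of Zygmund's $L\log L$ inequality. Let
$$
S':=\{\alpha\,;\ |\alpha-\alpha_0|<\tau\ ,\ \mathrm{dist}(t_0-\alpha,h\Z)\ge\delta h\}\ ,\qquad S:=\Lambda\cap k^n(S')\ .
$$
Then $|\Lambda\setminus S|\le C\delta$. For a finite sequence $c=(c_j)$ of nonnegative numbers put $\mathcal Hc(\alpha):=\sum_jc_j/(a_j(t_0)-\alpha)$. Boole's identity (see \cite{Loomis}) states that
$$
|\{|\mathcal Hc|>s\}|=\frac2s\sum_jc_j\ .
$$
Convolution with $(1/(i+\vartheta))_{i\in\Z}$ has norm $\pi/|\sin\pi\vartheta|$ on $\ell_2(\Z)$, and thus
$$
\int_{S'}|\mathcal Hc|^2\,\rd\alpha\le\frac{C_\delta}h\sum_jc_j^2\ .
$$
Splitting $c$ at height $hs$, we obtain
$$
|S'\cap\{|\mathcal Hc|>s\}|\le\frac4s\sum_{c_j>hs}c_j+\frac{C_\delta}{hs^2}\sum_{c_j\le hs}c_j^2\ .
$$
Integration over $s\ge1$ gives
$$
\int_{S'}|\mathcal Hc|\,\rd\alpha\le2\tau+C_\delta\sum_jc_j\Big(1+\log^+\frac{c_j}h\Big)\ .
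$$
Apply this to $c_j=u_j(t,x)$ and to $c_j=\mu^nu_j(t,x)$, and use \eqref{LlogL} together with \eqref{kappa} at $t_0$. The birth terms involve only cohorts with $a_j(t_0)<h$, for which $|k_j(t_0)-\lambda|\ge c\tau$. This proves (A2), so Theorem~\ref{T1} applies.

\emph{Step 3: The limit.} Put
$$
u^n(t,a,x):=\frac1h\sum_ju_j(t,x)\,\mathbf 1_{[0,h)}\big(a-a_j(t)\big)\ ,\qquad a\in\R\ .
$$
By \eqref{LlogL}, the Dunford--Pettis theorem, Theorem~\ref{T1}, and a diagonal argument, there is a subsequence such that, for every $T$,
$$
u^n\rightharpoonup u\ \text{ in }L_1((0,T)\times\R\times\Om)\ ,\qquad P_n\to P\ \text{ a.e.}\ ,\qquad G_n\to G\ \text{ in }L_2(\Om_T)\ .
$$
Cohorts with $a_j<-h$ have total mass $O(n^{-2})$, so $u$ vanishes for $a<0$. Moreover, $P=\int u\,\rd a$, and the asserted bounds follow by lower semicontinuity.

Extend $\varphi$ smoothly to $a<0$, multiply the $j$-th equation by $\varphi(t,a_j(t),x)$, integrate, and sum over $j$. The viscous term tends to zero by \eqref{bd}. The terms that do not contain $V$ converge to the left-hand side of \eqref{weak}, because $u^n$ converges weakly in $L_1$ and the rates converge boundedly a.e. The remaining term is
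$$
\iint\frac1{P_n}\sum_jk_j\,u_j\,\partial_x\varphi(t,a_j,x)\ G_n\,\rd x\,\rd t\ .
$$
The factor in front of $G_n$ is bounded, and on $\{P>0\}$ it converges weakly$^*$ to $P^{-1}\int k\,u\,\partial_x\varphi\,\rd a$. Since $G_n\to G$ strongly and $G=0$ a.e.\ on $\{P=0\}$, we arrive at \eqref{weak}.
\end{proof}

\subsection{Example}

Condition \eqref{p} holds for $p(P)=P^\vartheta$ with any $\vartheta>0$ and for $p(P)=\log P$. Theorem~\ref{T2} therefore covers both dispersal laws of \cite{GM}, with fluxes
$$
-k(a)\,u\,\partial_xP\qquad\text{and}\qquad-k(a)\,\frac uP\,\partial_xP\ .
$$
Condition \eqref{k} allows, for instance, a mobility that increases during the juvenile phase and is constant for adults, or one that declines smoothly with age. The ratio $\ok/\uk$ is arbitrary.

\subsection{Example}

For finitely many species or stages, no relation among the mobilities is needed.

\begin{thm}\label{T3}
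Suppose \eqref{p}. Let $N\in\N$ and $k_1,\dots,k_N>0$. Let $c_{ji}\in C(\overline\Om\times[0,\infty))$ satisfy $c_{ji}\ge0$ for $i\ne j$ and $\sum_jc_{ji}\le c_0$. Then, for all nonnegative $u_j^0\in L_\infty(\Om)$, system \eqref{3} with no-flux boundary conditions has a global nonnegative weak solution. That is, $u_j\in L_\infty(\Om_T)$ and $\phi(P)\in L_2((0,T),H^1(\Om))$ for all $T>0$, and
$$
\iint\Big(u_j\,\partial_t\varphi-k_j\,u_j\,\partial_xp(P)\,\partial_x\varphi+\sum_ic_{ji}(x,P)\,u_i\,\varphi\Big)+\int_\Om u_j^0\,\varphi(0,\cdot)=0
$$
for all $j$ and all $\varphi\in C_c^\infty([0,\infty)\times\overline\Om)$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{L5} with $\ve=1/n$, mollified coefficients, and initial values $\ve+e^{\ve\partial_x^2}u_j^0$. The $u_j$ are uniformly bounded on $\Om_T$, so $f_j\log u_j\le C$. Hence \eqref{ent} with $m_j=1$ gives \eqref{bd}. Every bounded open interval whose closure avoids $0,k_1,\dots,k_N$ is admissible. Thus Theorem~\ref{T1} applies, and we pass to the limit as in Step 3 of the previous proof, now with weak$^*$ convergence of the $u_j$.
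\end{proof}

\begin{rem}
The monotonicity in \eqref{k} is used only to verify admissibility. It keeps the mobility of the fictitious individual from crossing those of the cohorts. Our argument does not cover continuous non-monotone mobilities or habitats of higher dimension, and it gives no uniqueness.
\end{rem}

\end{document}
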